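\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\medskip\noindent{\it Proof.~}}{\hfill$\square$\medskip}
\newcommand{\gog}{\mathfrak{g}}
\newcommand{\gok}{\mathfrak{k}}
\newcommand{\gop}{\mathfrak{p}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\title{On the irreducible components of the commuting variety of the symmetric pair $(\mathrm{so}_{2n},\mathrm{gl}_{n})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every $n$, all the irreducible components of the commuting variety of the symmetric pair $(\mathrm{so}_{2n},\mathrm{gl}_{n})$. This pair comes from a parabolic subalgebra with abelian unipotent radical, so a commuting pair can be viewed as a pencil of skew-symmetric matrices together with a conormal vector. We show that, up to an involution, the components are indexed by partitions satisfying the Rogers--Ramanujan difference condition. For the pair $(\mathrm{sl}_{p+q},\mathrm{sl}_{p}\times\mathrm{sl}_{q}\times\mathbb{C})$, we prove that two rank conditions define the component of maximal dimension. We deduce that there are exactly $2q+1$ components when $p=q+1$, which answers a question of Panyushev and Yakimova.
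\end{abstract}

\medskip\noindent 2020 Mathematics Subject Classification~~ 17B20, 14L30, 15A22

\section{Introduction and notations}\label{intro}

Let $\gog=\gok\oplus\gop$ be the eigenspace decomposition of a complex semisimple Lie algebra under an involution $\theta$, and let $K$ be the connected subgroup of the adjoint group with Lie algebra $\gok$. The commuting variety of the symmetric pair $(\gog,\gok)$ is
$$
C(\gop)=\{(X,Y)\in\gop\times\gop \ ;\ [X,Y]=0\}.
$$
If $\mathfrak{a}\subset\gop$ is a Cartan subspace, then $C_{0}=\overline{K.(\mathfrak{a}\times\mathfrak{a})}$ is an irreducible component of dimension $\dim\gop+\dim\mathfrak{a}$, and any other component is smaller (see \cite{SY2}). Richardson's theorem \cite{R} says that there is no other component in the adjoint case. For a general pair, one wants to know whether other components exist, and what they are.

The first question has been answered.
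\begin{itemize}
\item[-] Panyushev proved irreducibility for pairs of maximal rank \cite{P1}, and for $(\mathrm{sl}_{2n},\mathrm{sp}_{2n})$ and $(E_{6},F_{4})$ \cite{P2}. Pairs of rank $1$ are treated in \cite{SY1,P2}.
\item[-] Sabourin and Yu \cite{SY2} studied the pairs associated to parabolic subalgebras with abelian unipotent radical, and proved irreducibility for $(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$.
\item[-] Yakimova \cite{Y}, and Panyushev and Yakimova \cite{PY}, settled most of the remaining cases. In particular, $C(\gop)$ is reducible for $(\mathrm{so}_{2n},\mathrm{gl}_{n})$ with $n\geq3$ odd.
\item[-] Bulois \cite[Theorem 4.2.2]{B} completed the list. For $(\mathrm{so}_{2n},\mathrm{gl}_{n})$, the variety is irreducible exactly when $n\in\{1,2,4\}$.
\end{itemize}

Much less is known about the second question. The components are counted in \cite{P2} in rank $1$. For $(\mathrm{sl}_{p+q},\mathrm{sl}_{p}\times\mathrm{sl}_{q}\times\mathbb{C})$, a lower bound for their number is given in \cite{PY}. Necessary conditions and further examples are in \cite{B}, and the components of maximal dimension for longer tuples are studied in \cite{Pat}. To our knowledge, the components have not been determined for any family of simple pairs of unbounded rank with reducible commuting variety.

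We do this here for $(\mathrm{so}_{2n},\mathrm{gl}_{n})$. By a {\it partition} we mean a sequence of integers $\lambda=(\lambda_{1}\geq\cdots\geq\lambda_{m}\geq0)$, possibly empty. Zero parts are allowed and are counted. We set
$$
\|\lambda\|=\sum_{i=1}^{m}(2\lambda_{i}+1),
$$
and we call $\lambda$ {\it admissible} if $\lambda_{i}-\lambda_{i+1}\geq2$ for $1\leq i<m$. This is the difference condition of the Rogers--Ramanujan identities. To each admissible $\lambda$ such that $n-\|\lambda\|=2j$ with $j\in\mathbb{N}$, we attach two explicit subvarieties $\mathcal{X}_{\lambda}^{+}$ and $\mathcal{X}_{\lambda}^{-}$ of $C(\gop)$, of dimension $\dim\gop+j$. Our main result, Theorem~\ref{main}, is that {\it these are exactly the irreducible components of $C(\gop)$}. They are distinct, except that $\mathcal{X}_{\lambda}^{+}=\mathcal{X}_{\lambda}^{-}=C_{0}$ when $\lambda$ is $\emptyset$ or $(0)$. Table~1 gives the first values of their number. The exceptions $n=1,2,4$ found by Bulois are explained by the fact that an admissible partition with two parts has $\|\lambda\|\geq6$.
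$$
\begin{array}{c}
\begin{array}{|c|cccccccccccccc|}
\hline
n&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\
\hline
\mbox{components}&1&1&3&1&5&3&7&5&9&9&11&13&13&19\\
\hline
\end{array}\\[1em]
\mbox{Table 1}
\end{array}
$$

The proof replaces nilpotent orbits by orbits of skew-symmetric pencils. A pencil of constant rank defines a vector bundle $E$ on $\PP^{1}$, and a commuting pair above it defines a morphism $E\to E(-2)$, as in Laumon's study of the global nilpotent cone \cite{La}. When the kernel of this morphism has rank $1$, the pair cannot be deformed to a non-nilpotent one. The converse, up to the exchange of two pencils, is proved by induction, using a dimension count along a $\theta$-stable parabolic subalgebra. Counts of this kind are familiar for quiver varieties \cite{Lu}.

For $(\mathrm{sl}_{p+q},\mathrm{sl}_{p}\times\mathrm{sl}_{q}\times\mathbb{C})$ our results are partial. We find set-theoretic equations for $C_{0}$ for all $p,q$, and all the components when $p=q+1$. In \cite{PY} it is asked whether there are exactly three components in the latter case. We show that there are $2q+1$.

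In Sections~\ref{reduction} and~\ref{pencils}, we reduce the problem to pencils of constant rank and describe the commuting pairs above them. Section~\ref{admissible} constructs the components, and Section~\ref{deform} gives the tools needed to exclude the others. The main theorem is proved in Section~\ref{socase}, with two computations postponed to Section~\ref{computations}. Section~\ref{slcase} deals with the pairs of type $A$.

\section{Reduction to nilpotent components}\label{reduction}

Let $V$ be a vector space of dimension $n\geq0$, and equip $M=V\oplus V^{*}$ with its natural quadratic form. Until Section~\ref{slcase}, we take
$$
\gog=\mathrm{so}(M)\ ,\quad \gok=\mathrm{gl}(V)\ ,\quad \gop=\Lambda^{2}V\oplus\Lambda^{2}V^{*},
$$
and we replace $K$ by $\GL(V)$, which has the same orbits. We write $\CC_{n}=C(\gop)$ and $d_{n}=\dim\gop=n(n-1)$.

Let $X=(P_{1},Q_{1})$ and $Y=(P_{2},Q_{2})$, where $P_{i}:V^{*}\to V$ and $Q_{i}:V\to V^{*}$ are skew-symmetric. The pair $(X,Y)$ is the same thing as two pencils $P$ and $Q$, given for $z\in\mathbb{C}^{2}$ by $P_{z}=z_{1}P_{1}+z_{2}P_{2}$ and $Q_{z}=z_{1}Q_{1}+z_{2}Q_{2}$. We have $[X,Y]=0$ if and only if
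\begin{equation}\label{comm}
P_{z}Q_{w}=P_{w}Q_{z}\quad\mbox{for all }z,w\in\mathbb{C}^{2}.
\end{equation}
By transposition, we then also have $Q_{z}P_{w}=Q_{w}P_{z}$.

The form $\mathrm{tr}(P_{1}Q_{2}-P_{2}Q_{1})$ puts the two spaces of pencils in duality, and (\ref{comm}) says that $Q$ is orthogonal to $\gok.P$. So the pairs $(P,Q)\in\CC_{n}$ with $P$ in a given $K$-orbit form the conormal bundle of this orbit, which is irreducible of dimension $d_{n}$. Exchanging $V$ and $V^{*}$ exchanges the roles of $P$ and $Q$.

A pencil $P$ is {\it regular} if some $P_{z}$ is invertible. Let $\RR_{j}$ be the open subset of $\CC_{2j}$ on which $P$ is regular.

\begin{lemma}\label{regular}
The variety $\RR_{j}$ is irreducible of dimension $d_{2j}+j$.
\end{lemma}
\begin{proof}
The open sets on which a given $P_{z}$ is invertible cover $\RR_{j}$, meet pairwise, and are permuted transitively by $\GL_{2}$. So we may assume that $P_{1}$ is invertible. The operators $P_{2}P_{1}^{-1}$ and $P_{1}Q_{1}$ are self-adjoint for the symplectic form $P_{1}^{-1}$. Equation~(\ref{comm}) gives $Q_{2}=P_{1}^{-1}P_{2}Q_{1}$, and this is skew-symmetric if and only if the two operators commute. We thus have a bundle over $\GL_{2j}/\mathrm{Sp}_{2j}$ whose fibre is the commuting variety of $(\mathrm{gl}_{2j},\mathrm{sp}_{2j})$. By \cite{P2}, the fibre is irreducible, of dimension $j(2j-1)+j$.
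\end{proof}

A {\it nilpotent component} of $\CC_{n}$ is an irreducible component consisting of pairs of nilpotent elements. Taking direct sums, we regard $\CC_{n-2j}\times\CC_{2j}$ as a subvariety of $\CC_{n}$. The next statement is a form of Richardson's induction (compare \cite{PY,B}).

\begin{proposition}\label{split}
The irreducible components of $\CC_{n}$ are the varieties $\overline{K.(Z\times\RR_{j})}$, where $0\leq2j\leq n$ and $Z$ is a nilpotent component of $\CC_{n-2j}$. They are pairwise distinct, and the dimension of $\overline{K.(Z\times\RR_{j})}$ is $d_{n}+j+(\dim Z-d_{n-2j})$.
\end{proposition}
\begin{proof}
Let $(X,Y)\in\CC_{n}$. Let $M'$ be the joint generalized kernel of $X$ and $Y$ in $M$, and $M''$ the sum of the other joint generalized eigenspaces. These subspaces are graded and orthogonal, so they come from a decomposition $V=V'\oplus V''$. A generic combination of $X$ and $Y$ is invertible on $M''$. Hence $\dim V''=2j$ is even, and the pair induced on $M''$ lies in $\RR_{j}$.

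For a nearby pair, separate the joint eigenvalues close to $0$ from the others. This gives a decomposition of $V$ depending holomorphically on the pair. So near $(X,Y)$, the variety $\CC_{n}$ is analytically the product of $\CC_{n-2j}$, of $\RR_{j}$, and of the space of decompositions of $V$, which is smooth of dimension $4j(n-2j)$.

At a generic point of a component of $\CC_{n}$, the integer $j$ is locally constant, so the corresponding component $Z$ of $\CC_{n-2j}$ is nilpotent. Conversely, by Lemma~\ref{regular}, each $(j,Z)$ gives a component, whose generic point determines $j$ and $Z$. Finally, $d_{n}=d_{n-2j}+d_{2j}+4j(n-2j)$.
\end{proof}

\section{Skew-symmetric pencils of constant rank}\label{pencils}

Let $\OO$ be the structure sheaf of $\PP^{1}$. For $z\in\mathbb{C}^{2}$, set $\ell_{z}=\det(z,\cdot)\in H^{0}(\OO(1))$. To a partition $\lambda$ with $m$ parts, we associate
$$
E=E_{\lambda}=\bigoplus_{i=1}^{m}\OO(\lambda_{i})\ ,\quad A=H^{0}(E)\ ,\quad A_{-}=H^{0}(E(-1)).
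$$
The space $V=A\oplus A_{-}^{*}$ has dimension $\|\lambda\|$, and $V^{*}=A^{*}\oplus A_{-}$. We define a skew-symmetric pencil $P=P_{E}$ by
\begin{equation}\label{P}
P_{z}(\gamma,b)=\bigl(\ell_{z}b,\ -\gamma(\ell_{z}\,\cdot)\bigr),\qquad\gamma\in A^{*},\ b\in A_{-}.
\end{equation}
For $z\neq0$, the cokernel of $P_{z}$ is the fibre $E_{z}=A/\ell_{z}A_{-}$, and its kernel is $E_{z}^{*}\subset A^{*}$. So $P$ has constant rank on $\PP^{1}$. The dimension of the common kernel of the $P_{z}$ is the number $t(\lambda)$ of zero parts of $\lambda$.

By Kronecker's theorem (see \cite{Th}), any skew-symmetric pencil is $K$-conjugate to the direct sum of a regular pencil and of $P_{E_{\lambda}}$, for a unique $\lambda$. A regular pencil of positive size drops rank at the zeros of its Pfaffian. So the orbits of pencils of constant rank are indexed by the partitions with $\|\lambda\|=n$.

Let $Z_{\lambda}^{+}\subset\CC_{n}$ be the closure of the set of pairs with $P\in K.P_{E_{\lambda}}$. Define $Z_{\lambda}^{-}$ in the same way, using $Q$. These varieties are irreducible of dimension $d_{n}$. They consist of nilpotent pairs, because $M''\neq0$ forces $P$ and $Q$ to have non-zero regular summands.

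\begin{lemma}\label{types}
If $Z$ is a nilpotent component of $\CC_{n}$, then $Z=Z_{\lambda}^{+}=Z_{\lambda'}^{-}$ for unique partitions $\lambda,\lambda'$. If $n>0$, then $t(\lambda)+t(\lambda')>0$.
\end{lemma}
\begin{proof}
Let $(P,Q)\in Z$ lie on no other component. Then $Z$ contains the irreducible set $\{P\}\times(\gok.P)^{\perp}$. Suppose that $P$ has a non-zero regular summand $P''$, with $P''_{w}$ invertible. The pencil $(P''_{w})^{-1}P''_{z}(P''_{w})^{-1}$, extended by zero, satisfies (\ref{comm}) and gives a non-nilpotent pair. This is impossible, so $P$ has constant rank. As there are finitely many orbits of such pencils, $Z=Z_{\lambda}^{+}$ for some $\lambda$. The same argument applies to $Q$. The last claim holds because two commuting nilpotent operators on $M\neq0$ have a non-zero common kernel.
\end{proof}

\begin{lemma}\label{conormal}
Let $P=P_{E}$. The pencils $Q$ such that $(P,Q)\in\CC_{n}$ are the pencils $Q(\phi,\xi)$ defined by
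\begin{equation}\label{Q}
Q_{z}(a,\alpha)=\bigl(\xi(\ell_{z}\,a\wedge\cdot)-\alpha(\ell_{z}\,\phi(\cdot)),\ \ell_{z}\,\phi(a)\bigr),\qquad a\in A,\ \alpha\in A_{-}^{*},
\end{equation}
where $\phi\in\Hom(E,E(-2))$ and $\xi\in H^{0}(\Lambda^{2}E(1))^{*}$ are arbitrary.
\end{lemma}
\begin{proof}
Write $Q_{z}(a,\alpha)=(S_{z}a-{}^{t}N_{z}\alpha,\ N_{z}a+R_{z}\alpha)$, with $S_{z}$ and $R_{z}$ skew-symmetric. Equation~(\ref{comm}) says that each of the four maps
$$
\ell_{w}N_{z}\ ,\quad N_{z}\ell_{w}\ ,\quad \ell_{w}R_{z}\ ,\quad S_{z}\ell_{w}
$$
is symmetric in $z$ and $w$. We use the exact sequence
$$
0\to A_{-}\otimes\OO(-1)\to A\otimes\OO\to E\to0 .
$$

The first condition means that $N_{z}=\ell_{z}N$ for a linear map $N:A\to H^{0}(E(-2))$. The second then means that $N$ is induced by a morphism $\phi:E\to E(-2)$.

The third condition gives $R_{z}=\ell_{z}R$. View $R$ as a section over $\PP^{1}\times\PP^{1}$. Skew-symmetry reads $\ell_{z}(x)R(x,y)=-\ell_{z}(y)\,{}^{t}R(y,x)$, and taking $[z]=y\neq x$ shows that $R=0$.

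Finally, consider $S$ as a linear form on $H^{0}(\OO(1))\otimes A\otimes A$. The fourth condition says that it kills the elements $\ell_{z}\otimes a\otimes\ell_{w}b-\ell_{w}\otimes a\otimes\ell_{z}b$, where $b\in A_{-}$. By skew-symmetry, it also kills those obtained by exchanging the last two factors. Tensoring the exact sequence with $\OO(1)$ and with $E(1)$ shows that these elements span the kernel of the surjection onto $H^{0}(E\otimes E(1))$. So the condition means that $S$ comes from a linear form $\xi$ on $H^{0}(\Lambda^{2}E(1))$.
\end{proof}

The morphism $\phi$ is nilpotent, since it maps each summand of $E$ to summands of higher degree. By (\ref{P}) and (\ref{Q}), the operator $P_{w}Q_{w}$ induces $\ell_{w}^{2}\phi$ on $E_{z}$. For $(P,Q)\in\CC_{n}$, set
$$
\kappa^{+}=\min_{z,w}\dim(\ker P_{z}\cap\ker Q_{w}P_{w})\ ,\quad
\kappa^{-}=\min_{z,w}\dim(\ker Q_{z}\cap\ker P_{w}Q_{w}).
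$$
These functions are upper semicontinuous. As $Q_{w}P_{w}$ is the transpose of $P_{w}Q_{w}$, we have
\begin{equation}\label{kappa}
\kappa^{+}=\rk(\ker\phi)\quad\mbox{at the point }(P_{E},Q(\phi,\xi)).
\end{equation}

\section{Admissible partitions}\label{admissible}

\begin{lemma}\label{rank1}
A non-empty partition $\lambda$ is admissible if and only if the kernel of a generic $\phi:E_{\lambda}\to E_{\lambda}(-2)$ has rank $1$. In this case, the kernel is $L=\OO(\lambda_{1})$.
\end{lemma}
\begin{proof}
If $\lambda$ is admissible, take a sum of non-zero maps $\OO(\lambda_{i+1})\to\OO(\lambda_{i}-2)$. If $\lambda_{i}-\lambda_{i+1}\leq1$, then any $\phi$ maps the first $i+1$ summands into the first $i-1$. In all cases $\phi$ kills the first summand.
\end{proof}

\begin{proposition}\label{stuck}
Let $P=P_{E}$ and $Q=Q(\phi,\xi)$, where $\ker\phi$ has rank $1$. For every $(P',Q')\in\CC_{n}$ close to $(P,Q)$, the pencil $P'$ has constant rank.
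\end{proposition}
\begin{proof}
Let $m=\rk E$. Choose $z_{0}$ and $w$ such that $\ell_{w}^{2}\phi$ is a cyclic endomorphism of $E_{z_{0}}$, and a basis in which $P_{z_{0}}=\mathrm{diag}(J,0)$ with $J$ invertible. Let $(P',Q',z)$ be close to $(P,Q,z_{0})$. After a change of basis close to the identity, $P'_{z}=\mathrm{diag}(J',f)$, where $f$ is a skew-symmetric $m\times m$ matrix.

The lower right block $N$ of $P'_{w}Q'_{w}$ is close to $\ell_{w}^{2}\phi$, so it is cyclic. By (\ref{comm}),
$$
(P'_{w}Q'_{w})P'_{z}=P'_{z}Q'_{w}P'_{w}=P'_{z}\,{}^{t}(P'_{w}Q'_{w}),
$$
and hence $Nf=f\,{}^{t}N$. This forces $f$ to be symmetric, as observed by Taussky and Zassenhaus \cite{TZ}. Indeed, if $v$ is a cyclic vector for ${}^{t}N$, then $f({}^{t}N^{i}v,{}^{t}N^{k}v)$ depends only on $i+k$. So $f=0$.

Thus $P'_{z}$ has corank $m$ for $z$ in an open set, and therefore corank at least $m$ for all $z$. Since $\PP^{1}$ is compact and $P'$ is close to $P$, the corank is also at most $m$ on all of $\PP^{1}$.
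\end{proof}

\begin{corollary}\label{exist}
If $\lambda$ is admissible and $\|\lambda\|=n$, then $Z_{\lambda}^{+}$ and $Z_{\lambda}^{-}$ are nilpotent components of $\CC_{n}$.
\end{corollary}
\begin{proof}
We may assume that $n>0$. By Lemma~\ref{rank1} and Proposition~\ref{stuck}, a neighbourhood of a generic point of $Z_{\lambda}^{+}$ is covered by the finitely many $Z_{\mu}^{+}$, which all have dimension $d_{n}$.
\end{proof}

We shall also need to know the second pencil on these components.

\begin{lemma}\label{kernel}
Let $\lambda$ be admissible with $m\geq1$ parts, and suppose that $\ker\phi=L$. The common kernel $\Lambda\subset A\oplus A_{-}^{*}$ of the pencil $Q(\phi,\xi)$ projects onto $H^{0}(L)$, and
$$
\dim\Lambda=2(\lambda_{1}-m)+3 .
$$
This number is $1$ if $\lambda=(0)$, and at least $3$ otherwise.
\end{lemma}
\begin{proof}
By (\ref{Q}), we have $(a,\alpha)\in\Lambda$ if and only if $a\in H^{0}(L)$ and $\xi(a\wedge\cdot)=\alpha\circ\phi$ on $H^{0}(E(1))$. The kernel of $\phi:H^{0}(E(1))\to A_{-}$ is $H^{0}(L(1))$, on which $\xi(a\wedge\cdot)$ vanishes. So every $a\in H^{0}(L)$ occurs. For a given $a$, the solutions $\alpha$ form an affine space whose dimension is that of the cokernel, namely $\lambda_{1}+2-2m$. Adding $\dim H^{0}(L)=\lambda_{1}+1$ gives the formula. The last claim follows from $\lambda_{1}\geq2(m-1)$.
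\end{proof}

\section{Deformations of commuting pairs}\label{deform}

We denote by $\lambda_{+}$ the partition obtained from $\lambda$ by removing the zero parts.

\begin{lemma}\label{strip}
If $Z_{\lambda}^{+}$ is a component of $\CC_{n}$, then $Z_{\lambda_{+}}^{+}$ is a component of $\CC_{n-t(\lambda)}$.
\end{lemma}
\begin{proof}
Write $V=V'\oplus T$ with $\dim T=t(\lambda)$. Let $\Omega$ be the open subset of the commuting variety of $V'$ on which the first pencil has zero common kernel. Let $\widetilde{\Omega}$ be the set of $(P,Q)\in\CC_{n}$ such that $P$ has values in $\Lambda^{2}V'$ and $(P,Q|_{V'})\in\Omega$.

The only condition on the other blocks of $Q$ is $P_{1}D_{2}=P_{2}D_{1}$, where $D_{i}:T\to V'^{*}$ is a block of $Q_{i}$. Since $(P_{1},P_{2})$ maps onto $V'$, the map $\widetilde{\Omega}\to\Omega$ is a vector bundle. Moreover $P$ determines $V'$. So if $W\subset\Omega$ is irreducible and $\GL(V')$-stable, with inverse image $\widetilde{W}$, then $K.\widetilde{W}$ is irreducible and $\dim K.\widetilde{W}-\dim W$ does not depend on $W$.

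For $W=Z_{\lambda_{+}}^{+}\cap\Omega$, the closure of $K.\widetilde{W}$ is $Z_{\lambda}^{+}$. A larger component containing $Z_{\lambda_{+}}^{+}$ would therefore give a larger irreducible variety containing $Z_{\lambda}^{+}$.
\end{proof}

\begin{lemma}\label{pfaff}
Let $F=\OO(\mu_{1})\oplus\OO(\mu_{2})$ with $\mu_{1},\mu_{2}\geq0$, and set $j=\mu_{1}+\mu_{2}+1$. The pair $(P_{F},Q(\phi,\xi))\in\CC_{2j}$ belongs to $\overline{\RR_{j}}$ if and only if $\phi=0$.
\end{lemma}
\begin{proof}
If $\phi\neq0$, its kernel has rank $1$, and Proposition~\ref{stuck} shows that the pair is not in $\overline{\RR_{j}}$.

For the converse, consider the Pfaffian as a map from the space of pencils to $H^{0}(\OO(j))$. At a skew-symmetric matrix of corank $2$, the differential of the Pfaffian is a non-zero multiple of the projection onto the exterior square of the cokernel. So under a suitable isomorphism $\OO(j)\simeq\Lambda^{2}F(1)$, the differential of $\Pf$ at $P_{F}$ sends a pencil to the image in $H^{0}(\Lambda^{2}F(1))$ of its $\Lambda^{2}A$-block. In particular, $\Pf$ is a submersion at $P_{F}$, and $Q(0,\xi)$ is the differential of $\xi\circ\Pf$ at $P_{F}$, up to a constant factor.

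As $\Pf(P_{F})=0$ and $\ker\xi\neq0$, there are pencils $P'$ tending to $P_{F}$ with $\Pf(P')\neq0$ and $\xi(\Pf(P'))=0$. The group $K$ acts on the Pfaffian by a character, so $\xi\circ\Pf$ vanishes on $K.P'$. Its differential $Q'$ at $P'$ is thus orthogonal to $\gok.P'$. Hence $(P',Q')\in\RR_{j}$, and we pass to the limit.
\end{proof}

\begin{proposition}\label{hecke}
Let $P=P_{E}$ and $Q=Q(\phi,\xi)$. Suppose that the global sections of $\ker\phi$ generate a direct summand $L\oplus(T_{0}\otimes\OO)$ of $E$, where
$$
L\simeq\OO(c)\ ,\quad c\geq1\ ,\quad 1\leq\dim T_{0}\leq c+1 .
$$
Then $(P,Q)$ lies on an irreducible subvariety of $\CC_{n}$ of dimension greater than $d_{n}$.
\end{proposition}
\begin{proof}
Set $j=c+1$. For $u\in T_{0}\setminus\{0\}$, let $F_{u}=L\oplus\OO u$.

\medskip
1. To a globally generated subbundle $F\subset E$, we attach the flag
$$
V_{1}=H^{0}(F(-1))^{\perp}\subset A_{-}^{*}\ ,\qquad V_{2}=H^{0}(F)\oplus A_{-}^{*}
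$$
of $V$, and the isotropic subspace $N=V_{1}\oplus V_{2}^{\perp}$ of $M$. By (\ref{P}) and (\ref{Q}), $N$ is stable under $P$, and it is stable under $Q$ if and only if $\phi(F)\subset F(-2)$. In that case, the pair induced on $N^{\perp}/N$ is $(P_{F},Q(\phi|_{F},\xi|_{F}))$.

Take $F=F_{u}$ and $G=E/F$, so that $\dim V_{2}/V_{1}=2j$. The pencil $P_{N}:V_{2}^{\perp}\to V_{1}$ induced by $P$ is the pencil $H^{0}(G)^{*}\to H^{0}(G(-1))^{*}$. It is surjective for all $z\neq0$. Its kernels form the bundle $G^{*}$, and they span $V_{2}^{\perp}$.

\medskip
2. The stabilizer of $N$ in $\gog$ is a $\theta$-stable parabolic subalgebra $\mathfrak{l}\oplus\mathfrak{u}$, with $\mathfrak{l}\simeq\mathrm{gl}(N)\times\mathrm{so}(N^{\perp}/N)$. Let $H\subset K$ be the stabilizer of the flag $V_{1}\subset V_{2}$.

Let $\mathcal{Y}_{N}$ be the set of commuting pairs in $\mathrm{gl}(N)\cap\gop$ whose pencil $V_{2}^{\perp}\to V_{1}$ is isomorphic to $P_{N}$. It is the conormal bundle of the orbit of $P_{N}$, so it is irreducible of dimension $\dim(\mathrm{gl}(N)\cap\gop)$. Hence $\mathcal{Y}=\mathcal{Y}_{N}\times\overline{\RR_{j}}$ is an irreducible variety of commuting pairs in $\mathfrak{l}\cap\gop$, of dimension $\dim(\mathfrak{l}\cap\gop)+j$.

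Let $\mathcal{Z}_{0}$ be the set of commuting pairs in $\mathcal{Y}+(\mathfrak{u}\cap\gop)^{2}$. It is $H$-stable, and it is defined by $\dim(\mathfrak{u}\cap\gok)=\dim K/H$ equations. So every component of $\mathcal{Z}=K\times_{H}\mathcal{Z}_{0}$ has dimension at least
$$
\dim(\mathfrak{l}\cap\gop)+j+2\dim(\mathfrak{u}\cap\gop)=d_{n}+j .
$$
By Lemma~\ref{pfaff}, $(P,Q)\in\mathcal{Z}_{0}$.

\medskip
3. We now bound the fibre of $\mathcal{Z}\to\CC_{n}$ over $(P,Q)$. A point of this fibre is a flag $V'_{1}\subset V'_{2}$ for which the pencil $V_{2}'^{\perp}\to V'_{1}$ is isomorphic to $P_{N}$. The kernels of this pencil form a subbundle of $E^{*}$ isomorphic to $G^{*}$. Let $F'\subset E$ be its annihilator, which has rank $2$ and degree $c$.

The kernels span $V_{2}'^{\perp}$, and $P$ maps $V_{2}'^{\perp}$ onto $V'_{1}$. So the flag is given by the formulas of step~1, applied to $F'$. Comparing the dimensions of $V_{1}$ and $V'_{1}$, we get $\dim H^{0}(F'(-1))=c$. Hence $H^{1}(F'(-1))=0$, and $F'$ is globally generated.

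By step~1 and Lemma~\ref{pfaff}, $\phi$ vanishes on $F'$. Thus $F'\subset L\oplus(T_{0}\otimes\OO)$. The image of $F'$ in $T_{0}\otimes\OO$ is a globally generated subsheaf, hence trivial. It cannot have rank $2$, since $\deg F'>0$. So $F'=F_{u'}$ for some $u'\in T_{0}$, and the fibre has dimension at most $\dim\PP(T_{0})\leq j-1$.

The image of a component of $\mathcal{Z}$ meeting this fibre therefore has dimension at least $d_{n}+1$.
\end{proof}

\section{The pair $(\mathrm{so}_{2n},\mathrm{gl}_{n})$}\label{socase}

For $\lambda$ admissible with $n-\|\lambda\|=2j\geq0$, set
$$
\mathcal{X}_{\lambda}^{\pm}=\overline{K.(Z_{\lambda}^{\pm}\times\RR_{j})}\subset\CC_{n}.
$$

\begin{theorem}\label{main}
The irreducible components of the commuting variety of $(\mathrm{so}_{2n},\mathrm{gl}_{n})$ are the varieties $\mathcal{X}_{\lambda}^{+}$ and $\mathcal{X}_{\lambda}^{-}$, where $\lambda$ runs over the admissible partitions such that $n-\|\lambda\|$ is even and non-negative. We have
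$$
\dim\mathcal{X}_{\lambda}^{\pm}=n(n-1)+\frac{n-\|\lambda\|}{2}.
$$
The only coincidence is $\mathcal{X}_{\lambda}^{+}=\mathcal{X}_{\lambda}^{-}=C_{0}$, for $\lambda=\emptyset$ if $n$ is even and for $\lambda=(0)$ if $n$ is odd.
\end{theorem}
\begin{proof}
By Proposition~\ref{split} and Corollary~\ref{exist}, the $\mathcal{X}_{\lambda}^{\pm}$ are components of the stated dimension. Suppose that $Z_{\lambda}^{+}=Z_{\mu}^{-}$, with $\lambda$ and $\mu$ admissible and non-empty. Then $t(\mu)\leq1$, so $\lambda=(0)$ by Lemma~\ref{kernel}. This gives the statement on coincidences.

It remains to show that if $Z=Z_{\lambda}^{+}=Z_{\lambda'}^{-}$ is a nilpotent component of $\CC_{n}$, then $\lambda$ or $\lambda'$ is admissible. We argue by induction on $n$, the case $n=0$ being trivial. Set $t=t(\lambda)$ and $t'=t(\lambda')$. Exchanging $V$ and $V^{*}$ if necessary, we assume that $t\geq t'$. Then $t\geq1$ by Lemma~\ref{types}.

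\medskip
1. The partition $\nu=\lambda_{+}$ is admissible. This is clear if $\nu$ is empty. Otherwise, by Lemma~\ref{strip} and induction, either $\nu$ is admissible or $Z_{\nu}^{+}=Z_{\mu}^{-}$ with $\mu$ admissible and non-empty. In the second case, Lemma~\ref{kernel} would give $t(\nu)\geq1$, which is false.

In the same way, $\lambda'_{+}$ is admissible if $t'\geq1$. By Lemma~\ref{rank1} and (\ref{kappa}), we then have, at a generic point of $Z$,
\begin{equation}\label{bound}
\kappa^{-}\leq t'+1\qquad(\mbox{if }t'\geq1).
\end{equation}

\medskip
2. Suppose that $\nu$ is empty. Then $P=0$ on $Z$, and $Q$ is a generic pencil, which has corank at most $1$. So $\lambda'$ has at most one part, and it is admissible.

From now on, $\nu$ has $s\geq1$ parts. We write
$$
c=\nu_{1}\ ,\quad L=\OO(c)\ ,\quad E=E_{\nu}\oplus(T\otimes\OO)\ ,\quad k=t-(c+1-2s),
$$
where $\dim T=t$. We take $P=P_{E}$ and $Q=Q(\phi,\xi)$ with $(\phi,\xi)$ generic.

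The morphism $\phi$ preserves $E_{\nu}$, and its kernel there is $L$. So the map $H^{0}(E_{\nu})\to H^{0}(E_{\nu}(-2))=H^{0}(E(-2))$ has a cokernel of dimension $c+1-2s$. The restriction of $\phi$ to $T$ is a generic linear map $T\to H^{0}(E(-2))$. Consequently, if $k\geq1$, we may choose the complement $T$ so that
\begin{equation}\label{T0}
\begin{array}{c}
\phi(A)=H^{0}(E(-2)),\\[0.3em]
H^{0}(\ker\phi)=H^{0}(L)\oplus T_{0}\ ,\quad T_{0}\subset T\ ,\quad\dim T_{0}=k .
\end{array}
\end{equation}

\medskip
3. Suppose that $k\leq0$. Lemma~\ref{small} below gives $t'\geq3$. Hence $t\geq3$, and the same lemma gives $\kappa^{-}\geq t'+2$. This contradicts (\ref{bound}).

\medskip
4. Suppose that $1\leq k\leq c+1$. By (\ref{T0}) and Proposition~\ref{hecke}, a generic point of $Z$ lies on an irreducible subvariety of dimension greater than $d_{n}$. This is impossible, since $Z$ is a component of dimension $d_{n}$.

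\medskip
5. So $k\geq c+2$, and Lemma~\ref{large} below gives $\kappa^{-}\leq1$ at a generic point of $Z=Z_{\lambda'}^{-}$. By (\ref{kappa}) and Lemma~\ref{rank1}, applied to the pencil $Q$, the partition $\lambda'$ is admissible.
\end{proof}

\begin{corollary}
The commuting variety of $(\mathrm{so}_{2n},\mathrm{gl}_{n})$ has $2\rho(n)-1$ irreducible components, where
$$
\sum_{n\geq0}\rho(n)x^{n}=\frac{1}{1-x^{2}}\sum_{m\geq0}\frac{x^{m(2m-1)}}{(1-x^{2})(1-x^{4})\cdots(1-x^{2m})}.
$$
\end{corollary}
\begin{proof}
The admissible partitions with $m$ parts are given by $\lambda_{i}=\mu_{i}+2(m-i)$, with $\mu_{1}\geq\cdots\geq\mu_{m}\geq0$. For these, $\|\lambda\|=m(2m-1)+2\sum_{i}\mu_{i}$.
\end{proof}

\section{Explicit computations}\label{computations}

We keep the notations of step~2 in the proof of Theorem~\ref{main}. In particular, $(\phi,\xi)$ is generic, and $t'$ is the dimension of the common kernel of $Q$.

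\begin{lemma}\label{small}
Suppose that $k\leq0$. Then $t'\geq3$. If moreover $t\geq2$, then $\kappa^{-}\geq t'+2$.
\end{lemma}
\begin{proof}
We have $V=V'\oplus T$, with $V'=H^{0}(E_{\nu})\oplus A_{-}^{*}$. Let $\Lambda\subset V'$ be the common kernel of the pencil $Q|_{V'}$, which is described by Lemma~\ref{kernel}. Each $Q_{z}$ maps $\Lambda$ into $V'^{\perp}=T^{*}$. Consider
$$
D=(Q_{1},Q_{2}):\Lambda\to T^{*}\oplus T^{*}.
$$
Its kernel lies in the common kernel of $Q$. Since $t\leq c+1-2s$, we obtain
$$
t'\geq2(c-s)+3-2t\geq2s+1\geq3 .
$$

Now let $t\geq2$. We claim that $\rk D\geq t+2$. The dimension of $\Lambda$ is constant on the open set where $\phi|_{E_{\nu}}$ has kernel $L$, so it is enough to give one example in this open set.

Take $\phi|_{T}=0$. By (\ref{Q}), for $(a,\alpha)\in\Lambda$ and $u\in T$, the value of $Q_{z}(a,\alpha)$ on $u$ is $\xi(\ell_{z}\,a\wedge u)$. Here $a$ runs over $H^{0}(L)$. If $u_{1},\dots,u_{t}$ is a basis of $T$, the linear forms $\xi_{i}=\xi(\cdot\wedge u_{i})$ on $H^{0}(L(1))$ can be chosen freely. Let $e_{1},\dots,e_{t+2}$ be evaluations at distinct points of $\PP^{1}$, and take
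$$
\xi_{1}=e_{1}+e_{t+1}\ ,\quad\xi_{2}=e_{2}+e_{t+2}\ ,\quad\xi_{i}=e_{i}\quad(3\leq i\leq t).
$$
The forms $a\mapsto\xi_{i}(\ell_{z}a)$ then span the same space as the $t+2$ evaluations on $H^{0}(L)$. These are independent because $t+2\leq c+1$. The claim follows.

Let $z,w$ be independent. Since $Q_{z}$ has rank at most $t$ on $\Lambda$, the map $Q_{w}$ has rank at least $2$ on $\Lambda\cap\ker Q_{z}$. This space lies in $\ker P_{w}Q_{w}$, because $P_{w}(T^{*})=0$. So $\ker Q_{z}\cap\ker P_{w}Q_{w}$ contains the common kernel of $Q$ with codimension at least $2$.
\end{proof}

\begin{lemma}\label{large}
If $k\geq c+2$, then $\kappa^{-}\leq1$.
\end{lemma}
\begin{proof}
By semicontinuity, we may fix $\phi$ satisfying (\ref{T0}), fix independent $z,w$ such that $\phi$ has corank $1$ on the fibre $(E_{\nu})_{z}$, and then choose $\xi$.

The space $H^{0}(\Lambda^{2}E(1))$ contains the direct sum of $H^{0}(L(1))\otimes T_{0}$ and $H^{0}(\OO(1))\otimes\Lambda^{2}T_{0}$. So we may choose $\xi$ independently on these two subspaces. As $k\geq c+2$, we first arrange that $H^{0}(L(1))\to T_{0}^{*}$ is injective. Let $T_{1}\subset T_{2}\subset T_{0}$ be the annihilators of $H^{0}(L(1))$ and of $\ell_{z}H^{0}(L)$. Then $T_{1}$ is a hyperplane of $T_{2}$. Next, we arrange that the radical of the alternating form $\xi(\ell_{z}\,\cdot\wedge\cdot)$ on $T_{2}$ meets $T_{1}$ trivially. This is possible, since a generic alternating form has a radical of dimension at most $1$, in general position.

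Let $(a,\alpha)\in\ker Q_{z}\cap\ker P_{w}Q_{w}$. By (\ref{P}) and (\ref{Q}), this means that $\phi(a)=0$ and
\begin{align}
\xi(\ell_{z}\,a\wedge b)&=\alpha(\ell_{z}\,\phi(b))&&\mbox{for all }b\in A,\label{e1}\\
\xi(\ell_{w}^{2}\,a\wedge b)&=\alpha(\ell_{w}^{2}\,\phi(b))&&\mbox{for all }b\in A_{-}.\label{e2}
\end{align}
Write $a=l+u$, with $l\in H^{0}(L)$ and $u\in T_{0}$. Take $b\in H^{0}(L)$ in (\ref{e1}) and $b\in H^{0}(L(-1))$ in (\ref{e2}). Since
$$
\ell_{z}H^{0}(L)+\ell_{w}^{2}H^{0}(L(-1))=H^{0}(L(1)),
$$
we get $u\in T_{1}$. Taking $b\in T_{2}$ in (\ref{e1}) shows that $u$ is in the radical above, so $u=0$. Taking $b\in T_{0}$ then gives $l=0$.

Thus $a=0$. By (\ref{e1}) and (\ref{T0}), $\alpha$ vanishes on $\ell_{z}H^{0}(E_{\nu}(-2))$, so it is a linear form on the fibre of $E_{\nu}(-1)$ at $z$. As $E_{\nu}(-1)$ is globally generated, (\ref{e2}) says that $\alpha$ kills the image of $\phi$ in this fibre. That image is a hyperplane, which proves the lemma.
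\end{proof}

\section{The pair $(\mathrm{sl}_{p+q},\mathrm{sl}_{p}\times\mathrm{sl}_{q}\times\mathbb{C})$}\label{slcase}

Let $\dim V_{0}=p$ and $\dim V_{1}=q$, so that $\gop=\Hom(V_{1},V_{0})\oplus\Hom(V_{0},V_{1})$ has dimension $2pq$. We denote the commuting variety by $\CC_{p,q}$. For $X=(P_{1},Q_{1})$ and $Y=(P_{2},Q_{2})$, set
$$
\sigma=\begin{pmatrix}P_{1}&P_{2}\end{pmatrix}:V_{1}^{2}\to V_{0}\ ,\qquad
\tau=\begin{pmatrix}Q_{2}\\-Q_{1}\end{pmatrix}:V_{0}\to V_{1}^{2}.
$$
Then $[X,Y]=0$ if and only if $\sigma\tau=0$ and the two diagonal blocks of $\tau\sigma$ have sum zero.

Split a commuting pair along $V_{0}\oplus V_{1}=M'\oplus M''$, as in Proposition~\ref{split}. The two graded pieces of $M''$ have the same dimension $j$, and some $P_{z}$ is invertible on $M''$. If $P_{1}$ is invertible, then $[X,Y]=0$ amounts to saying that $Q_{2}=Q_{1}P_{2}P_{1}^{-1}$ and that $P_{1}^{-1}P_{2}$ commutes with $Q_{1}P_{1}$. The variety of pairs of commuting matrices is irreducible \cite{MT}. So the pairs in $\CC_{j,j}$ with some $P_{z}$ invertible form a dense open subset of its component $C_{0}$.

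The proof of Proposition~\ref{split} now applies word for word. The components of $\CC_{p,q}$ are in bijection with the nilpotent components of the varieties $\CC_{p-j,q-j}$, for $0\leq j\leq\min(p,q)$.

Closed subsets defined by rank conditions were used in \cite{PY} to bound the number of components from below. We show that one such subset is $C_{0}$.

\begin{theorem}\label{equations}
Let $p\geq q$. A commuting pair belongs to $C_{0}$ if and only if $\rk\sigma\leq q$ and $\rk\tau\leq q$.
\end{theorem}
\begin{proof}
Let $R_{p,q}\subset\CC_{p,q}$ be defined by these conditions. It contains $C_{0}$, because a Cartan subspace involves only a $q$-dimensional direct summand of $V_{0}$. We prove the other inclusion by induction on $q$, the case $q=0$ being trivial.

Let $\mathcal{V}$ be the set of $(\sigma,\tau)$ with $\sigma\tau=0$, $\rk\sigma\leq q$ and $\rk\tau\leq q$. These are the pairs for which some $q$-dimensional subspace $W\subset V_{1}^{2}$ satisfies $\operatorname{im}\tau\subset W\subset\ker\sigma$. Since $p\geq q$, the subspace $W$ is generically unique. So $\mathcal{V}$ is irreducible of dimension $q^{2}+2pq$.

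On $\mathcal{V}$, we have $\mathrm{tr}(\tau\sigma)=\mathrm{tr}(\sigma\tau)=0$. Hence $R_{p,q}$ is defined in $\mathcal{V}$ by $q^{2}-1$ equations, and all its components have dimension at least $2pq+1$.

On the other hand, the commuting pairs with $X$ nilpotent form a set of dimension $2pq$. Indeed, there are finitely many nilpotent orbits in $\gop$, and $\dim K.X+\dim\gop^{X}=\dim\gop$ \cite{KR}. So a generic point of any component of $R_{p,q}$ has $j\geq1$. On $M''$, both $\sigma$ and $\tau$ have rank $j$. The pair induced on $M'$ therefore lies in $R_{p-j,q-j}$. By induction it is a limit of commuting semisimple pairs, and so is the pair induced on $M''$. Hence the point lies in $C_{0}$.
\end{proof}

\begin{corollary}
The variety $\CC_{q+1,q}$ has exactly $2q+1$ irreducible components.
\end{corollary}
\begin{proof}
As $\CC_{1,0}$ is a point, it is enough to show that for $q\geq1$, the nilpotent components of $\CC_{q+1,q}$ are the two linear spaces $\{P=0\}$ and $\{Q=0\}$. These are components, because the pencils of size $(q+1)\times q$ have an open orbit, above which the other pencil vanishes.

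Let $Z$ be a nilpotent component. It is not contained in $C_{0}$. By Theorem~\ref{equations}, at a generic point of $Z$, either $\tau$ is injective or $\sigma$ is surjective. These two cases are exchanged by transposition. So we need only show that at most one nilpotent component has $\tau$ generically injective.

We use a reflection functor (see \cite{BK}). Consider the variety of pairs $(W,N)$, where $W\subset V_{1}^{2}$ has dimension $q+1$, where $N$ is an endomorphism of $V_{1}^{2}$ with $\operatorname{im}N\subset W\subset\ker N$, and where the diagonal blocks of $N$ have sum zero. Two principal bundles lie over this variety.
\begin{itemize}
\item[-] The open subset of $\CC_{q+1,q}$ where $\tau$ is injective, with group $\GL_{q+1}$ and projection $(\operatorname{im}\tau,\tau\sigma)$.
\item[-] The open subset of $\CC_{q-1,q}$ where $\sigma$ is surjective, with group $\GL_{q-1}$ and projection $(\ker\sigma,\tau\sigma)$.
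\end{itemize}
In both cases, a pair is nilpotent if and only if the blocks of $N$ are nilpotent. So the nilpotent components meeting these two open subsets correspond to each other.

If $q=1$, then $\CC_{0,1}$ is a point. If $q\geq2$, then by induction the nilpotent components of $\CC_{q-1,q}$ are $\{P=0\}$ and $\{Q=0\}$, and $\sigma$ vanishes on the first one. This proves the claim.
\end{proof}

\section{A final remark}

Among the pairs considered in \cite{SY2}, those of the form $(\mathrm{so}_{p+2},\mathrm{so}_{p}\times\mathrm{so}_{2})$ and $(\mathrm{sp}_{2n},\mathrm{gl}_{n})$ have an irreducible commuting variety \cite{SY2,P1}. After Theorem~\ref{main}, the only infinite family in that list whose components remain to be found is $(\mathrm{sl}_{p+q},\mathrm{sl}_{p}\times\mathrm{sl}_{q}\times\mathbb{C})$ with $|p-q|\geq2$. We have not obtained a complete list in this case, and we have not treated the symplectic pairs $(\mathrm{sp}_{2p+2q},\mathrm{sp}_{2p}\times\mathrm{sp}_{2q})$ or the exceptional pairs.

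\begin{thebibliography}{99}

\bibitem{BK} P.~Baumann and J.~Kamnitzer, Preprojective algebras and MV polytopes, {\it Represent. Theory} 16 (2012), 152--188.

\bibitem{B} M.~Bulois, Irregular locus of the commuting variety of reductive symmetric Lie algebras and rigid pairs, {\it Transform. Groups} 16 (2011), 1027--1061.

\bibitem{KR} B.~Kostant and S.~Rallis, Orbits and representations associated with symmetric spaces, {\it Amer. J. Math.} 93 (1971), 753--809.

\bibitem{La} G.~Laumon, Un analogue global du c\^one nilpotent, {\it Duke Math. J.} 57 (1988), 647--671.

\bibitem{Lu} G.~Lusztig, Quivers, perverse sheaves, and quantized enveloping algebras, {\it J. Amer. Math. Soc.} 4 (1991), 365--421.

\bibitem{MT} T.~Motzkin and O.~Taussky, Pairs of matrices with property L.~II, {\it Trans. Amer. Math. Soc.} 80 (1955), 387--401.

\bibitem{P1} D.~Panyushev, The Jacobian modules of a representation of a Lie algebra and geometry of commuting varieties, {\it Compositio Math.} 94 (1994), 181--199.

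\bibitem{P2} D.~Panyushev, On the irreducibility of commuting varieties associated with involutions of simple Lie algebras, {\it Funct. Anal. Appl.} 38 (2004), 38--44.

\bibitem{PY} D.~Panyushev and O.~Yakimova, Symmetric pairs and associated commuting varieties, {\it Math. Proc. Cambridge Philos. Soc.} 143 (2007), 307--321.

\bibitem{Pat} S.~Pattanayak, Dimensions and maximal-dimensional components of higher commuting varieties of symmetric pairs, arXiv:2610.17737.

\bibitem{R} R.~W.~Richardson, Commuting varieties of semisimple Lie algebras and algebraic groups, {\it Compositio Math.} 38 (1979), 311--327.

\bibitem{SY1} H.~Sabourin and R.~W.~T.~Yu, Sur l'irr\'eductibilit\'e de la vari\'et\'e commutante d'une paire sym\'etrique r\'eductive de rang~1, {\it Bull. Sci. Math.} 126 (2002), 143--150.

\bibitem{SY2} H.~Sabourin and R.~W.~T.~Yu, On the irreducibility of the commuting variety of a symmetric pair associated to a parabolic subalgebra with abelian unipotent radical, arXiv:math/0407354.

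\bibitem{TZ} O.~Taussky and H.~Zassenhaus, On the similarity transformation between a matrix and its transpose, {\it Pacific J. Math.} 9 (1959), 893--896.

\bibitem{Th} R.~C.~Thompson, Pencils of complex and real symmetric and skew matrices, {\it Linear Algebra Appl.} 147 (1991), 323--371.

\bibitem{Y} O.~Yakimova, (Ir)Reducibility of some commuting varieties associated with involutions, arXiv:math/0504145.

\end{thebibliography}

\end{document}
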